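# Analytic holographic superconductors at zero density and all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain holographic superconductors at zero density whose fully backreacted planar black holes are known in closed form at every temperature. The condensation is driven by a double-trace deformation, and linear axions make the field equations solvable. The transition is of second order with mean-field exponents. We prove that the analytic solutions have the lowest free energy among all static, homogeneous and isotropic neutral black holes. In one model the condensate is exactly proportional to $(1-T^2/T_c^2)^{1/2}$, and the AC conductivity is solved at all frequencies and temperatures.

## 1 Introduction

A holographic superconductor is a black hole in anti-de Sitter (AdS) space that acquires charged scalar hair below a critical temperature $T_c$ [1, 2]. The instability is usually driven by a charge density. It can also be driven by a double-trace deformation with a negative coefficient $\kappa$, in which case the black hole is neutral [3].

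Ren and Xie [4] used the second mechanism to construct models whose ground state and zero-temperature conductivity are analytic. For $0<T<T_c$, their geometry, free energy and conductivity are numerical, and the dominant phase is identified by comparing the saddles that were found. In this paper we construct models in which all these quantities are analytic throughout the superconducting phase.

Other analytic results fall into two groups. The first uses the probe limit, where the metric is fixed. Expansions near $T_c$ were obtained in [5, 6]. Recently Yu [7] found a closed-form probe condensate in AdS$_5$ at all temperatures, including on axion branes at zero chemical potential. That work also proves that the condensate minimizes the probe free energy, and gives its superfluid density exactly.

The second group consists of backreacted hairy black holes with hyperbolic horizons [8, 9, 10], or with planar horizons and axions [11, 12, 13]. The planar solutions satisfy scale-invariant, triple-trace boundary conditions [13]. Their neutral family, recalled in section 6 of [4] (with $\beta=0$), does not have the usual onset of superconductivity. Its condensate is linear in $T-T_c$ for $\alpha\neq1$, and exists only above $T_c$ for $\alpha=1$. Analytic AC conductivities on hairy backgrounds were obtained in [14, 15], but for currents of an unbroken U(1).

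To our knowledge, no backreacted planar holographic superconductor with a mean-field transition has been solved from $T_c$ down to $T=0$. In the Einstein-scalar system, even the zero mode at $T_c$ is a Legendre function of degree $-1/3$, so an elementary solution is not to be expected. We therefore add linear axions [16] with strength proportional to $\kappa$. The zero mode is then rational and can be completed to a nonlinear solution. Superconductors with axions were studied numerically in [17].

Our results are as follows:

- For a general superpotential, we find a family of hairy black holes along which the temperature varies while the action and the boundary conditions stay fixed.
- For axions with a quadratic kinetic term, we obtain a one-parameter class of superconductors (model A), solved for $0\le T\le T_c$.
- For axions with a square-root kinetic term, we obtain a superconductor (model B) with $\langle\mathcal O\rangle\propto(1-T^2/T_c^2)^{1/2}$ and entropy density $s\propto T$. Its conductivity $\sigma(\omega,T)$ is a ratio of hypergeometric functions.
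- In both models, we prove that the analytic solution dominates every other static, homogeneous and isotropic neutral black hole.

Section 2 sets up the system, and section 3 derives the solution. Section 4 treats model A and the comparison of free energies. Section 5 treats model B and its conductivity, and section 6 concludes. Appendix A derives the free energy, and appendix B proves the inequalities needed for model A.

## 2 From Einstein-scalar-axion systems to holographic superconductors

We set $16\pi G=1$ and the AdS radius to one. We couple a Stückelberg superconductor [18] in four dimensions to two axions:

$$
\mathcal L=R-\frac12(\partial\phi)^2-\mathcal V(\phi,X)-\frac14F^2-\frac{\mathcal W(\phi)}2(\partial p-A)^2,\tag{2.1}
$$

$$
\mathcal V=V(\phi)+Y_1(\phi)\sqrt X+Y_2(\phi)X,\qquad X=\frac12\sum_{i=1}^2(\partial\chi_i)^2 .\tag{2.2}
$$

Square-root and other nonlinear axion terms were introduced in [19]. All functions of $\phi$ will be even and analytic, with $V=-6-\phi^2+\cdots$ and $\mathcal W\propto\phi^2$ at small $\phi$. We take $\mathcal W>0$ for $\phi\ne0$. Thus $\phi$ and a multiple of $p$ are the modulus and phase of a charged scalar with $m^2=-2$.

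At zero density we take $A=0$, $p=0$, $\chi_i=kx_i$, $\phi=\phi(r)$, and

$$
ds^2=-e^{2\psi(r)}g(r)\,dt^2+\frac{dr^2}{g(r)}+r^2d\vec x^{\,2}.\tag{2.3}
$$

Then $X=k^2/r^2$, and the equations for $A$, $p$ and $\chi_i$ hold identically. Up to boundary terms, the Euclidean action per unit area is

$$
I=\frac2T\int dr\,e^\psi\,\mathcal C,\qquad \mathcal C=(rg)'+\frac{r^2}4g\phi'^2+\frac{r^2}2\mathcal V .\tag{2.4}
$$

A prime denotes $d/dr$, and subscripts $\phi$, $u$, $\theta$ will denote derivatives. The field equations are

$$
\mathcal C=0,\qquad \psi'=\frac r4\phi'^2,\qquad e^{-\psi}\bigl(e^\psi r^2g\phi'\bigr)'=r^2\mathcal V_\phi .\tag{2.5}
$$

The remaining Einstein equation follows from the Bianchi identity.

In the Fefferman-Graham (FG) coordinate $\tilde z$, we have $\phi=\phi_a\tilde z+\phi_b\tilde z^2+\cdots$. As in [3, 4], the order parameter is $\langle\mathcal O\rangle=\phi_a$, and the sourceless condition with a double-trace deformation is [20]

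$$
\phi_b=\kappa\phi_a .\tag{2.6}
$$

A boundary theory is specified by $k$ and $\kappa$. We need a one-parameter family of solutions with both held fixed.

## 3 Analytic solution at finite temperature

Choose an even analytic superpotential $w(\phi)=1+\phi^2/8+\cdots$ with $w_\phi>0$ for $\phi>0$, and constants $a\ge0$, $c>0$, $\gamma_0>0$. Define an odd increasing function $u(\phi)$, up to normalization, by

$$
\frac{u_\phi}{u}=\frac{w}{4w_\phi}.\tag{3.1}
$$

With $u$ as the field variable, let

$$
\eta=\frac{uw_u}{w}=\frac{4w_\phi^2}{w^2},\qquad \zeta=\int_0^u\frac{du}{w},\qquad \gamma=\gamma_0-c\int_0^u\frac{u\,du}{w}.\tag{3.2}
$$

We take the couplings to be

$$
\begin{aligned}
V&=-2w^2(3-\eta),\\
kY_1&=2w\bigl[(2-\eta)w\gamma+cu^2-4a\bigr],\\
k^2Y_2&=2a\bigl[2w\gamma+cu^2-a\bigr].
\end{aligned}\tag{3.3}
$$

The action depends only on $w$ and the ratios $a/k$, $c/k$, $\gamma_0/k$. Fixing couplings by requiring a solution of a given form is a familiar strategy; see e.g. [10].

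We solve the system by completing a square, adapting the superpotential method for domain walls [21] to black holes. Replace $(g,\psi)$ by $(b,\Lambda)$ through

$$
\Pi=wr+a,\qquad rg=\Pi^2b,\qquad \Lambda=e^\psi\Pi^2 .\tag{3.4}
$$

Since $\Pi'=w+rw_\phi\phi'$, the action (2.4) becomes

$$
I=\frac2T\int dr\,\Lambda\Bigl[b'+\Theta b-S+\frac r4\,bD^2\Bigr],\tag{3.5}
$$

where

$$
D=\phi'+\frac{4w_\phi}\Pi,\qquad \Theta=\frac{w(2\Pi-\eta wr)}{\Pi^2},\qquad S=-\frac{r^2\mathcal V}{2\Pi^2}.\tag{3.6}
$$

The choice (3.3) is equivalent to

$$
S=1-\frac{cu^2}\Pi+(r-\gamma)\Theta ,\tag{3.7}
$$

as one sees by multiplying by $\Pi^2$ and comparing powers of $r$. At fixed $r$ we have $\partial_u(cu^2/\Pi)=cu\Theta/w=-\gamma_u\Theta$. This gives the identity on which the construction rests:

$$
\partial_uS=(r-\gamma)\,\partial_u\Theta .\tag{3.8}
$$

For a configuration with $D\equiv0$, varying (3.5) with respect to $\phi$, $\Lambda$ and $b$ gives

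$$
\partial_uS=b\,\partial_u\Theta,\qquad b'=S-\Theta b,\qquad \Lambda'=\Theta\Lambda .\tag{3.9}
$$

The condition $D=0$ reads $u'=-uw/\Pi$, which integrates to $ru+a\zeta=q$ with $q$ a constant. The first equation in (3.9) is solved by $b=r-\gamma(u)$, because of (3.8). This choice gives $b'=1-cu^2/\Pi$, which is the second equation by (3.7). The third is solved by $\Lambda=q\Pi/u$, normalized so that $e^\psi\to1$ at the boundary.

Using $u$ as the radial coordinate, we obtain the exact solution

$$
\boxed{\;ds^2=\frac1{u^2}\Bigl(-q^2h\,dt^2+\frac{du^2}{w^2h}\Bigr)+r^2d\vec x^{\,2},\qquad r=\frac{q-a\zeta}{u},\qquad h=1-\frac\gamma r\;}\tag{3.10}
$$

The AdS boundary is at $u=0$. Near it, $u=q/(r+a)+O(r^{-3})$ and $\tilde z^{-1}=r+a-\gamma_0/2+O(r^{-1})$. Hence $u=q\tilde z(1-\gamma_0\tilde z/2+\cdots)$, and

$$
\kappa=-\frac{\gamma_0}2,\qquad \langle\mathcal O\rangle=\frac{q}{u_\phi(0)} .\tag{3.11}
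$$

The constant $q$ appears neither in the action nor in $\kappa$. It labels different states of one theory.

To locate the horizon, write $h=(q-Q)/(ru)$, where

$$
Q=u\gamma+a\zeta,\qquad wQ_u=\mathcal T\equiv w\gamma+a-cu^2 .\tag{3.12}
$$

Take any $u_h>0$ such that $\gamma$ and $\mathcal T$ are positive on $[0,u_h]$, and set $q=Q(u_h)$. Then $r$ and $h$ are positive for $0<u<u_h$, and $h$ has a simple zero at $u_h$. The solution is a regular black hole with $r_h=\gamma(u_h)$. Its temperature, entropy density and energy density are

$$
T=\frac{q\,\mathcal T}{4\pi u\gamma}\bigg|_{u_h},\qquad s=4\pi r_h^2,\qquad \epsilon=-cq^2 .\tag{3.13}
$$

Here we used the energy derived in appendix A,

$$
\epsilon=2\lim_{r\to\infty}r^2(r-\gamma_0-b),\tag{3.14}
$$

whose additive constant is chosen so that $\epsilon=0$ at $T_c$. As a check, $d\epsilon$ and $Tds$ both equal $-2cq\,\mathcal T\,du_h/w$.

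The normal phase has $\phi=\psi=0$ and

$$
b=r-\gamma_0-\frac{\epsilon}{2(r+a)^2},\qquad \epsilon=2(r_h+a)^2(r_h-\gamma_0),\qquad T=\frac{(r_h+a)(3r_h+a-2\gamma_0)}{4\pi r_h}.\tag{3.15}
$$

As $q\to0$, the hairy solution joins it at

$$
r_h=\gamma_0,\qquad T_c=\frac{(\gamma_0+a)^2}{4\pi\gamma_0},\tag{3.16}
$$

where the zero mode is $\phi\propto1/(r+a)$.

## 4 Superconducting phase

The square-root term in (2.2) is absent for the choice

$$
u=\sinh\frac{\phi}{2\sqrt n},\qquad C=\sqrt{1+u^2},\qquad w=C^n,\qquad \gamma=2aC^{2-n},\qquad c=2a(n-2).\tag{4.1}
$$

Indeed, $\eta=nu^2/C^2$, and (3.3) gives $Y_1=0$. Normalizing $Y_2(0)=1$ fixes $k^2=6a^2$. We obtain **model A**:

$$
V=-2\cosh^{2n-2}\!\frac\phi{2\sqrt n}\,\Bigl[3-(n-3)\sinh^2\!\frac\phi{2\sqrt n}\Bigr],\qquad Y_2=1+\frac{2n}3\sinh^2\!\frac\phi{2\sqrt n},\tag{4.2}
$$

with $\kappa=-a=-k/\sqrt6$. We take any real $n>3$. All kinetic terms are positive and $V$ is bounded below. The normal phase is the neutral black brane of [16].

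Equations (3.11) and (3.13) give

$$
T=\frac{a}{4\pi}\bigl[3-2(n-3)u^2\bigr]\Bigl(1+\frac{\zeta C^{n-2}}{2u}\Bigr)\bigg|_{u_h},\qquad \langle\mathcal O\rangle=2\sqrt n\,a\bigl(2uC^{2-n}+\zeta\bigr)\Big|_{u_h}.\tag{4.3}
$$

Here $\zeta=u\,{}_2F_1(\tfrac12,\tfrac n2;\tfrac32;-u^2)$, which is elementary for integer $n$. We show in appendix B that $T$ decreases strictly from $T_c=9|\kappa|/8\pi$ to zero as $u_h$ grows from zero to

$$
u_*=\sqrt{\frac{3}{2(n-3)}} .\tag{4.4}
$$

At $u_h=u_*$, the function $h$ has a double zero, and the IR geometry is AdS$_2\times\mathbb R^2$.

For small $u_h$ we have $T/T_c=1-\frac59(n-3)u_h^2+\cdots$, and therefore

$$
\langle\mathcal O\rangle\simeq18|\kappa|\sqrt{\frac{n}{5(n-3)}}\,\Bigl(1-\frac T{T_c}\Bigr)^{1/2}.\tag{4.5}
$$

The entropy density is continuous at $T_c$, where it equals $s_c=16\pi a^2$. The specific heat is $\frac65s_c$ just above $T_c$ and $\frac{9(n-2)}{5(n-3)}s_c$ just below. The transition is of second order.

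We now show that no other saddle of the form (2.3) competes with these solutions. Consider any black hole $(b,u)$ satisfying (2.5) and (2.6), with horizon radius $r_h$. Its scalar need not obey $D=0$ and may have nodes. Let $(b_0,u_0)$ be the analytic solution with the same $r_h$, taken to be hairy if $r_h<\gamma_0$ and normal otherwise. Denote its energy density by $\epsilon_0(s)$. For model A, appendix B shows that the analytic solutions cover every possible $r_h$.

At fixed $r$, define the even function

$$
\Gamma(u)=S(r,u)-b_0(r)\,\Theta(r,u),\tag{4.6}
$$

so that $b_0'=\Gamma(u_0)$. The identity (3.8) gives

$$
\partial_u\Gamma=\bigl(r-\gamma(u)-b_0\bigr)\,\partial_u\Theta .\tag{4.7}
$$

For a hairy reference solution, the first factor is $\gamma(u_0)-\gamma(u)$. For a normal one, it is $\gamma_0-\gamma(u)+\epsilon_0/[2(r+a)^2]$ with $\epsilon_0\ge0$. In both cases it has the sign of $u-u_0$ for $u>0$. Consequently, if $\partial_u\Theta<0$ for $u>0$, then

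$$
\Gamma(u)\le\Gamma(u_0),\qquad\text{with equality only for }u=\pm u_0 .\tag{4.8}
$$

Model B below satisfies $\partial_u\Theta<0$ for all $u>0$. Model A satisfies it where $wr\ge a$, and appendix B proves (4.8) in the remaining region as well.

Subtracting the constraints $\mathcal C=0$ of the two solutions gives

$$
(b_0-b)'+\Theta(r,u)\,(b_0-b)=\Gamma(u_0)-\Gamma(u)+\frac r4\,bD^2 .\tag{4.9}
$$

Since $\Theta=2/r+O(r^{-2})$, there is a positive integrating factor $J$ with $J'=\Theta J$ and $J/r^2\to1$. Both $b$ and $b_0$ vanish at $r_h$, and $b>0$ outside the horizon. Integrating (4.9) and using (3.14), we find

$$
\epsilon-\epsilon_0(s)=2\int_{r_h}^\infty dr\,J\Bigl[\Gamma(u_0)-\Gamma(u)+\frac r4\,bD^2\Bigr]\ge0 .\tag{4.10}
$$

Equality forces $u=\pm u_0$, and then $b=b_0$.

Finally, $d\epsilon_0/ds$ is the temperature of the analytic solution. It is continuous at $s_c$, and increases strictly with $s$ on the hairy branch and on the normal branch (3.15). Hence $\epsilon_0(s)-Ts$ has a unique minimum, at the entropy density $s_T$ of the analytic solution with temperature $T$. Any black hole at that temperature has free energy density

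$$
\mathsf f=\epsilon-Ts\ \ge\ \epsilon_0(s)-Ts\ \ge\ \epsilon_0(s_T)-Ts_T .\tag{4.11}
$$

**Thus, among all black holes of the form (2.3), the solution (3.10) is the unique minimum of the free energy for $0<T<T_c$, up to a U(1) rotation. For $T\ge T_c$ the unique minimum is the normal solution.**

To obtain the conductivity, we perturb by $e^{-i\omega t}A_x$. This mode decouples from the metric, $\phi$ and the axions by charge conjugation, and from $p$ by rotational symmetry. With $dz=du/(qw)$, it obeys

$$
h\,\partial_z(h\,\partial_zA_x)+\Bigl(\omega^2-\frac{q^2\mathcal W}{u^2}\,h\Bigr)A_x=0,\qquad \sigma=\frac{\partial_zA_x}{i\omega A_x}\bigg|_{z=0},\tag{4.12}
$$

with the infalling condition at the horizon. The normal phase has $\sigma=1$.

Define the superfluid density by $n_s=\lim_{\omega\to0}\omega\,\mathrm{Im}\,\sigma$. Multiplying the static equation by $A_x$ and integrating gives

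$$
n_s=\frac1{A_x(0)^2}\int_0^{z_h}dz\Bigl[h(\partial_zA_x)^2+\frac{q^2\mathcal W}{u^2}A_x^2\Bigr]>0 .\tag{4.13}
$$

So $\mathrm{Re}\,\sigma$ contains $\pi n_s\delta(\omega)$ for every $0<T<T_c$.

## 5 A holographic superconductor with analytic conductivity

We now take $a=0$, so that $Y_2=0$, and choose $w$ to make (4.12) solvable. Parametrize the scalar by $\theta\in(-\pi/2,\pi/2)$, with $d\phi^2=(3\sec^2\theta-1)\,d\theta^2$. This range covers all real $\phi$. Let

$$
u=\frac{\sin\theta}{\sqrt{\cos\theta}},\qquad w=u_\theta=\frac{1+\cos^2\theta}{2\cos^{3/2}\theta},\qquad \gamma=k\sqrt{\cos\theta},\qquad c=\frac k2 .\tag{5.1}
$$

The definitions (3.1) and (3.2) require $\phi_\theta^2=4w_\theta/u$ and $\gamma_\theta=-cu$, and both hold. We also have

$$
\eta=\frac{(1-\cos^2\theta)(3-\cos^2\theta)}{(1+\cos^2\theta)^2}.\tag{5.2}
$$

Equation (3.3) then gives $V=-5\sec\theta-\cos\theta$ and $Y_1=4\sqrt{\sec\theta}$. With a suitable $\mathcal W$, we obtain **model B**:

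$$
\begin{aligned}
\mathcal L={}&R-\frac12(3\sec^2\theta-1)(\partial\theta)^2+5\sec\theta+\cos\theta-4\sqrt{X\sec\theta}\\
&-\frac14F^2-\frac{\nu(\nu+1)}4(\sec\theta-1)(\partial p-A)^2,
\end{aligned}\tag{5.3}
$$

with $\kappa=-k/2$. The parameter $\nu>0$ is arbitrary and sets the charge of the scalar.

The solution (3.10) becomes

$$
ds^2=\frac{\cos\theta}{\sin^2\theta}\Bigl[q^2(-h\,dt^2+d\vec x^{\,2})+\frac{d\theta^2}h\Bigr],\qquad h=1-\frac{\sin\theta}{\sin\theta_h},\qquad q=k\sin\theta_h .\tag{5.4}
$$

The critical temperature is $T_c=k/4\pi$, and $\tau\equiv T/T_c=\cos\theta_h$. For all $0\le\tau\le1$,

$$
\langle\mathcal O\rangle=\sqrt2\,k\sqrt{1-\tau^2},\qquad s=4\pi k^2\tau,\qquad \mathsf f=-\frac{k^3}2(1+\tau^2).\tag{5.5}
$$

The normal phase (3.15) has $\mathsf f_n=-k^3(2+\tau)^3/27$, so

$$
\mathsf f-\mathsf f_n=-\frac{k^3}{54}(1-\tau)^2(11-2\tau).\tag{5.6}
$$

The transition is again of second order.

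The hairy solutions cover all $0<r_h<k$, and $T$ increases with $s$. Moreover $\Theta=(2-\eta)/r$, and (5.2) is strictly increasing for $\theta>0$. The argument of section 4 therefore applies, and (5.4) is the dominant black hole below $T_c$.

The ground state has zero entropy. With $\theta=\pi/2-\rho$, its IR geometry is

$$
ds^2\simeq\rho\Bigl(-\frac{k^2\rho^2}2dt^2+\frac{2\,d\rho^2}{\rho^2}+k^2d\vec x^{\,2}\Bigr),\tag{5.7}
$$

which is conformal to AdS$_2\times\mathbb R^2$, as in the Gubser-Rocha model [22]. The singularity satisfies both forms of the Gubser criterion [23]: $V$ is bounded above, and the geometry is the limit of the regular black holes (5.4).

To solve for the conductivity, define

$$
\Omega=2\pi T_c,\qquad \lambda=2\pi T,\qquad y=\Omega-\frac q2\tan\frac\theta2 .\tag{5.8}
$$

The boundary is at $y=\Omega$ and the horizon is at $y=\lambda$. Using $z=\theta/q$ and $q^2=4(\Omega^2-\lambda^2)$, we find

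$$
y^2-\lambda^2=\frac{q^2h}{4\cos^2(\theta/2)}=-h\,\partial_zy,\qquad \frac{\mathcal W}{u^2}=\frac{\nu(\nu+1)}{4\cos^2(\theta/2)} .\tag{5.9}
$$

Hence (4.12) is the associated Legendre equation

$$
\partial_y\bigl[(y^2-\lambda^2)\partial_yA_x\bigr]+\Bigl[\frac{\omega^2}{y^2-\lambda^2}-\nu(\nu+1)\Bigr]A_x=0 .\tag{5.10}
$$

Its infalling solution is

$$
A_x=\Bigl(\frac{y+\lambda}{y-\lambda}\Bigr)^{\frac{i\omega}{2\lambda}}{}_2F_1\Bigl(-\nu,\nu+1;1-\frac{i\omega}\lambda;\frac{\lambda-y}{2\lambda}\Bigr).\tag{5.11}
$$

At the boundary $\partial_z=-(\Omega^2-\lambda^2)\partial_y$. The conductivity at any frequency and any $0<T\le T_c$ is therefore

$$
\boxed{\;\sigma=1+\frac{i\,\nu(\nu+1)(\Omega^2-\lambda^2)}{2\omega(\lambda-i\omega)}\,
\frac{{}_2F_1\bigl(1-\nu,\nu+2;2-\frac{i\omega}\lambda;\frac{\lambda-\Omega}{2\lambda}\bigr)}{{}_2F_1\bigl(-\nu,\nu+1;1-\frac{i\omega}\lambda;\frac{\lambda-\Omega}{2\lambda}\bigr)}\;}\tag{5.12}
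$$

At $\omega=0$, the solution (5.11) is the Legendre function $P_\nu(y/\lambda)$. For real $\omega\neq0$, conservation of the flux $h\,\mathrm{Im}(\bar A_x\partial_zA_x)$ gives $\mathrm{Re}\,\sigma=|A_x(\Omega)|^{-2}$. These two facts give the superfluid density and the DC conductivity of the normal component:

$$
n_s=2\pi T_c\,\frac{1-\tau^2}{\tau}\,\frac{\dot P_\nu(1/\tau)}{P_\nu(1/\tau)},\qquad \lim_{\omega\to0^+}\mathrm{Re}\,\sigma=\frac1{P_\nu(1/\tau)^2},\tag{5.13}
$$

where the dot is the derivative with respect to the argument.

For integer $\nu$ the hypergeometric series terminate, and $\sigma$ is rational in $\omega$ and $T$. For $\nu=1$,

$$
\sigma=1+\frac i\omega\,\frac{\Omega^2-\lambda^2}{\Omega-i\omega},\qquad
\mathrm{Re}\,\sigma=2\pi^2T_c\Bigl(1-\frac{T^2}{T_c^2}\Bigr)\delta(\omega)+\frac{\omega^2+4\pi^2T^2}{\omega^2+4\pi^2T_c^2}.\tag{5.14}
$$

The Ferrell-Glover-Tinkham sum rule can then be verified at every temperature:

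$$
\frac2\pi\int_{0^+}^\infty(1-\mathrm{Re}\,\sigma)\,d\omega=\frac{\Omega^2-\lambda^2}\Omega=n_s .\tag{5.15}
$$

At $T=0$ and general $\nu$, the infalling solution of (5.10) is $y^{-1/2}H^{(1)}_{\nu+1/2}(\omega/y)$, and the static solution is $y^\nu$. Thus $n_s=2\pi\nu T_c$, and for $\omega>0$

$$
\mathrm{Re}\,\sigma=\frac{2\Omega}{\pi\omega\,\bigl|H^{(1)}_{\nu+1/2}(\omega/\Omega)\bigr|^2}.\tag{5.16}
$$

This has a soft gap, $\mathrm{Re}\,\sigma\propto\omega^{2\nu}$ at low frequency.

## 6 Discussion

We have extended analytic control of zero density holographic superconductors from the ground state [4] to the whole superconducting phase, with full backreaction. The identity (3.8) both solves the scalar equation and underlies the proof that the solution minimizes the free energy.

The construction also applies to the M-theory potential $V=-2(\cosh\phi+2)$, whose near-extremal black holes lie on an unstable branch in [4]. Taking $w=\cosh(\phi/2)$, $u=\sinh(\phi/2)$ and $a=0$ gives $\gamma=\gamma_0-c(w-1)$, and $4\pi T=w\gamma-c(w^2-1)$ at the horizon. Since $4\pi\,dT/dw=\gamma-3cw$, the hairy branch runs toward low temperature when $c>\gamma_0/3$. We do not know an M-theory origin for the corresponding axion coupling.

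The results have two limitations. First, the models are bottom-up and are solved at one value of $k/|\kappa|$, so they do not give the finite temperature solution of the axion-free model of [4]. Second, the bound (4.11) compares homogeneous and isotropic black holes only. Stability against spatially modulated perturbations remains to be studied.

## A Boundary terms and the free energy

We use the Hamiltonian method [24] to fix the boundary terms of (3.5). The ansatz (2.3) loses no generality among static, homogeneous and isotropic planar black holes. Along outgoing radial null geodesics, $r$ is concave in the affine parameter by the null energy condition. It grows at infinity, so it is monotonic outside the horizon.

A general solution behaves as $\phi=\phi_a/r+\phi_2/r^2+O(r^{-3})$. There is no $r^{-2}\log r$ term, because to this order the scalar equation is linear and is solved by $1/(r+a)$. The relation between $r$ and $\tilde z$ in section 3 gives $\phi_b=\phi_2+(a-\gamma_0/2)\phi_a$. With $\kappa=-\gamma_0/2$,

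$$
D=-\frac{\phi_2+a\phi_a}{r^3}+O(r^{-4})=-\frac{\phi_b-\kappa\phi_a}{r^3}+O(r^{-4}).\tag{A.1}
$$

For $\beta=r-\gamma_0-b$, the constraint reads

$$
\beta'+\Theta\beta=\frac{cu^2}\Pi-(\gamma_0-\gamma)\Theta+\frac r4\,bD^2=O(r^{-4}),\tag{A.2}
$$

where the $r^{-3}$ terms cancel because $\gamma_0-\gamma=cu^2/2+O(u^4)$. Hence the limit (3.14) exists.

Varying (3.5) produces the surface term $T^{-1}\Lambda(2\,\delta b+rbD\,\delta\phi)$. At infinity $\Lambda/r^2\to1$, so this term equals $-T^{-1}[\delta\epsilon+(\phi_b-\kappa\phi_a)\delta\phi_a]$. At a smooth horizon, $\delta b=-b'\delta r_h$ and $\Lambda b'=4\pi Tr_h$, so the lower endpoint contributes $\delta s$.

The action that is stationary under the boundary condition (2.6) is therefore $I+\epsilon/T-s$. Since $I$ vanishes on shell,

$$
\mathsf f=\epsilon-Ts,\qquad \delta\mathsf f=-s\,\delta T-(\phi_b-\kappa\phi_a)\,\delta\phi_a .\tag{A.3}
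$$

This is the thermodynamic law used in [3, 4]. At fixed $k$ and $\kappa$, it determines $\mathsf f$ up to a constant common to all states. When $Y_1\neq0$, a finite counterterm $\sqrt X\phi^2$ can shift the definition of the double-trace coupling by a multiple of $k$. Our $\kappa$ always denotes the ratio of FG coefficients.

## B Inequalities for model A

We write $m=n-3>0$ and $r_*=\gamma(u_*)$. In this model $w\gamma=2aC^2$ and $\mathcal T=a(3-2mu^2)$.

**Monotonicity of the temperature.** Let $j=\zeta/(uC^{2-n})$, so that $4\pi T/a=(3-2mu^2)(1+j/2)$ at $u=u_h$. We have

$$
\partial_u(uC^{2-n})=C^{-n}(1-mu^2)\le C^{-n}=\zeta_u,
$$

so $j\ge1$. It follows that $uj_u=[1-j(1-mu^2)]/C^2\le mu^2j$. For $0<u\le u_*$ we also have $0\le3-2mu^2\le3$. Therefore

$$
u\,\partial_u\frac{4\pi T}{a}\le-4mu^2\Bigl(1+\frac j2\Bigr)+\frac32mu^2j<0 .\tag{B.1}
$$

**Proof of (4.8).** Fix $r\ge r_h\ge r_*$ and take $u\ge0$. With $v=wr/\Pi\in(0,1)$, we have

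$$
r\Theta=2v-\eta v^2,\qquad u\,\partial_uv=\eta v(1-v),\qquad u\eta_u=2\eta\Bigl(1-\frac\eta n\Bigr).
$$

Hence

$$
u\,\partial_u(r\Theta)=2\eta v\Bigl[(1-v)(1-\eta v)-v\Bigl(1-\frac\eta n\Bigr)\Bigr].\tag{B.2}
$$

Suppose first that $wr\ge a$, so that $v\ge1/2>1/n$. For $u>0$ we have $1-\eta v<1-\eta/n$, together with $1-\eta/n>0$ and $0<1-v\le v$. Thus (B.2) is negative. The set $wr\ge a$ is an interval in $u$. It contains $u_0$, because $w(u_0)r\ge w(u_0)\gamma(u_0)\ge2a$. By (4.7), $u_0$ is the unique maximum of $\Gamma$ on this interval.

Suppose next that $wr<a$. This requires $r<a$, so the reference solution is hairy and $u<u_0\le u_*$. Then $\eta<\eta(u_*)=3n/(2n-3)<3$ and $v<1/2$, which gives $\Theta>0$. Also

$$
\Pi^2S=(3-\eta)w^2r^2-a^2(3+2nu^2)<0 .\tag{B.3}
$$

Since $b_0\ge0$, we get $\Gamma(u)<0$. On the other hand, $r\ge\gamma(u_0)$ implies

$$
\Gamma(u_0)=\frac{wr+a-cu^2}\Pi\bigg|_{u_0}\ge\frac{\mathcal T}\Pi\bigg|_{u_0}\ge0 .\tag{B.4}
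$$

This completes the proof of (4.8).

**Range of horizon radii.** Apply (4.8) at $r=r_h=r_*$, where $b_0=0$ and $\Gamma(u_*)=0$. It gives $S(r_*,u)\le0$, that is, $r_*^2V+k^2Y_2\ge0$ for all $\phi$. Since $Y_2>0$, the same inequality holds with $r_*$ replaced by any smaller radius. A horizon with $T>0$ requires $b'(r_h)=S>0$. Hence every black hole with $T>0$ has $r_h>r_*$, and an analytic solution with the same horizon radius exists.

## References

[1] S. S. Gubser, arXiv:0801.2977.

[2] S. A. Hartnoll, C. P. Herzog and G. T. Horowitz, arXiv:0803.3295 and arXiv:0810.1563.

[3] T. Faulkner, G. T. Horowitz and M. M. Roberts, *Holographic quantum criticality from multi-trace deformations*, arXiv:1008.1581.

[4] J. Ren and H. Xie, *Holographic superconductors at zero density*, arXiv:2206.03498.

[5] C. P. Herzog, *An analytic holographic superconductor*, arXiv:1003.3278.

[6] M. Natsuume and T. Okamura, *Holographic Lifshitz superconductors: analytic solution*, arXiv:1801.03154.

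[7] S. Yu, *Exact holographic superfluid at the Bogomolny point: transport, large charge, and Rényi entropies*, arXiv:2610.40371.

[8] C. Martínez, R. Troncoso and J. Zanelli, arXiv:hep-th/0406111.

[9] G. Koutsoumbas, E. Papantonopoulos and G. Siopsis, *Exact gravity dual of a gapless superconductor*, arXiv:0902.0733.

[10] J. Ren, *Analytic solutions of neutral hyperbolic black holes with scalar hair*, arXiv:1910.06344.

[11] Y. Bardoux, M. M. Caldarelli and C. Charmousis, arXiv:1205.4025.

[12] B. Goutéraux, *Charge transport in holography with momentum dissipation*, arXiv:1401.5436.

[13] M. M. Caldarelli, A. Christodoulou, I. Papadimitriou and K. Skenderis, *Phases of planar AdS black holes with axionic charge*, arXiv:1612.07214.

[14] J. Ren and W. Zheng, *Analytic AC conductivities from holography*, arXiv:2109.07481.

[15] S. Ishigaki and Z. Xu, *Thermodynamics, magnetic properties, and global U(1) symmetry breaking of the S-type Gubser-Rocha model*, arXiv:2406.00666.

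[16] T. Andrade and B. Withers, *A simple holographic model of momentum relaxation*, arXiv:1311.5157.

[17] T. Andrade and S. A. Gentle, arXiv:1412.6521; K.-Y. Kim, K. K. Kim and M. Park, arXiv:1501.00446; M. Baggioli and M. Goykhman, arXiv:1504.05561.

[18] S. Franco, A. García-García and D. Rodríguez-Gómez, arXiv:0906.1214.

[19] M. Taylor and W. Woodhead, arXiv:1406.4870; M. Baggioli and O. Pujolàs, arXiv:1411.1003.

[20] E. Witten, arXiv:hep-th/0112258.

[21] K. Skenderis and P. K. Townsend, arXiv:hep-th/9909070; T. Faulkner, G. T. Horowitz and M. M. Roberts, arXiv:1006.2387.

[22] S. S. Gubser and F. D. Rocha, arXiv:0911.2898.

[23] S. S. Gubser, arXiv:hep-th/0002160.

[24] T. Regge and C. Teitelboim, Annals Phys. **88** (1974) 286; T. Hertog and G. T. Horowitz, arXiv:hep-th/0412169.
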